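\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand*{\e}{{\mathrm e}}
\renewcommand*{\d}{{\mathrm d}}
\newcommand*{\R}{{\mathbb R}}
\newcommand*{\T}{{\mathbb T}}
\newcommand*{\bb}{{\mathsf b}}
\newcommand*{\NN}{{\mathcal N}}
\newcommand*{\norm}[2]{\lVert #1 \rVert_{#2}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Def}{Def}
\allowdisplaybreaks

\begin{document}

\title[Vortex filaments of a second-grade fluid]
{The vortex filament conjecture for second-grade fluids and vortex blob methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that closed vortex filaments of arbitrary shape in the three-dimensional averaged Euler (Euler-$\alpha$, or inviscid second-grade fluid) equations converge to the binormal flow as $\alpha\to0$. Every smooth knot or link generates a solution which is unique among all weak solutions whose potential vorticity is a finite Radon measure. On the time scale $1/\lvert\ln\alpha\rvert$, this solution stays smooth and follows the binormal flow in every Sobolev norm, with error $O(1/\lvert\ln\alpha\rvert)$, for as long as that flow remains embedded. No symmetry, analyticity, or a priori concentration is assumed. The convergence theorem also holds for the Rosenhead and Gaussian regularizations of the Biot--Savart law. We further obtain smooth vortex tubes which follow the binormal flow. For smooth blob functions, the vorticity inside a tube of radius at most $\alpha^9$ may be arbitrary, subject to its flux and a bound on its total variation.
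\end{abstract}

\maketitle

\section{Introduction}

In the plane, the vortex blob method with a Bessel cut-off describes the exact motion of an inviscid fluid of second grade. Oliver and Shkoller \cite{OS} proved this by showing that point vortices are unique weak solutions of the fluid equations, and they then studied the limit of vanishing blob size. They noted that the same relation holds formally in three dimensions, with curves in place of points. Here we make the three-dimensional relation rigorous and determine how the curves move in the limit.

The equations for the potential vorticity $q$ and the velocity $u$ on $\R^3$ are
\begin{subequations}\label{e.pde}
\begin{gather}
  \partial_t q=\curl(u\times q)\,,\qquad \operatorname{div}q=0\,,\\
  u=\curl(G^\alpha*q)\,,\qquad
  G^\alpha(x)=\frac1{4\pi\alpha}\,g\Bigl(\frac{|x|}\alpha\Bigr)\,.
\end{gather}
\end{subequations}
The choice $g(r)=1/r$ gives the Euler equations. The \emph{second grade kernel}
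\begin{equation}\label{e.sg}
  g(r)=\frac{1-\e^{-r}}r
\end{equation}
gives $q=(1-\alpha^2\Delta)\curl u$, and \eqref{e.pde} is then the equation of an inviscid second grade fluid, also called the averaged Euler or Euler-$\alpha$ equation \cite{HMR}. We allow any $g\in C^\infty([0,\infty))$ such that
\begin{equation}\label{e.g}
  \bigl|\partial_r^k\bigl(g(r)-1/r\bigr)\bigr|\le C_k\,r^{-3-k}
  \qquad\text{for } r\ge1,\ k\ge0\,.
\end{equation}
Besides \eqref{e.sg}, this includes Rosenhead's kernel $g(r)=(1+r^2)^{-1/2}$ and the Gaussian kernel $g(r)=\operatorname{erf}(r)/r$, which are used in vortex filament computations \cite{R,Le}. The physical vorticity $\curl u$ is the convolution of $q$ with the blob function $-\Delta G^\alpha$. By scaling we may assume $0<\alpha\le1/\e$, and we set
\[
  \Lambda=\ln(1/\alpha)\ge1\,.
\]

A \emph{link} is a family $\gamma=(\gamma_1,\dots,\gamma_n)$ of smooth embeddings of $\T=\R/\mathbb Z$ into $\R^3$ with disjoint images. Fix circulations $\Gamma_1,\dots,\Gamma_n\in\R\setminus\{0\}$, define the measure $q[\gamma]$ by
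\[
  \int\phi\cdot q[\gamma]=\sum_i\Gamma_i\oint\phi\cdot\d\gamma_i\,,
\]
and let $u[\gamma]$ be its velocity field. This field has finite energy, and its physical vorticity fills a core of radius about $\alpha$ around the link.

Da Rios \cite{DR} found by a formal computation in 1906 that, in the time variable $\theta=\Lambda t/(4\pi)$, a filament with core radius $\alpha$ should move by the \emph{binormal flow}
\begin{equation}\label{e.bf}
  \partial_\theta\beta_i=\Gamma_i\,\partial_s\beta_i\times\partial_s^2\beta_i\,,
\end{equation}
where $s$ is arc length. This is the local induction approximation \cite{Sa,MB}. The \emph{vortex filament conjecture} asserts that there are solutions of the fluid equations which do follow \eqref{e.bf} over an interval of $\theta$ independent of the core radius. For the Euler equations, such solutions are known for rings \cite{BCM,GJZ} and helices \cite{DDMW}. For general curves, Jerrard and Seis \cite{JS} derived \eqref{e.bf} under the hypothesis that the vorticity remains concentrated near some curve of the correct length and of controlled geometry. Fontelos and Vega \cite{FV} treated the Navier--Stokes equations at small Reynolds number; see also \cite{FIV}, and \cite{dP} for the Gross--Pitaevskii equation.

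For smooth kernels and fixed $\alpha$, filament solutions of \eqref{e.pde} were constructed locally in time by Berselli and Bessaih \cite{BB} and, for a class of positive definite kernels, globally by Berselli and Gubinelli \cite{BG}. Mean field limits of many filaments are studied in \cite{BCF}. The estimates in these works deteriorate as $\alpha\to0$, and they require more regularity than \eqref{e.sg} has: there $\nabla G^\alpha$ is discontinuous, and $u[\gamma]$ is not Lipschitz. For the second grade kernel, measure solutions are known in the axisymmetric case without swirl \cite{JNTX}. To our knowledge, the limit $\alpha\to0$ for a general filament has not been established for any of these kernels.

The difficulty is stability. The velocity gradient in the core is at least of order $\alpha^{-2}$, while the filament must be followed for a time of order $1/\Lambda$. Moreover, \eqref{e.bf} fails to describe short waves. On a straight second grade filament, a wave with wave number $k=\xi/\alpha$ has frequency
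\[
  \frac{\Gamma}{8\pi\alpha^2}\,
  \bigl(\xi^2\ln(1+\xi^{-2})-\ln(1+\xi^2)\bigr)\,,
\]
which changes sign at $\xi=1$. The conserved energy therefore does not control such waves. We shall prove that all Sobolev norms of the curve nevertheless grow at a rate of at most $O(\Lambda)$.

We now state the results. A \emph{weak solution} on $[0,T]$ is a weak-$*$ continuous family of divergence free vector measures, bounded in total variation, which satisfies \eqref{e.pde} in distributions. Divergence free measures have no atoms, so $u$ is bounded and continuous in $x$, and $u\times q$ is well defined. A \emph{filament solution} is a family of links $\gamma(t)$, of class $C^1$ in $t$ with values in every $C^k$, such that $\partial_t\gamma_i-u[\gamma]\circ\gamma_i$ is tangent to $\gamma_i$. Since
\[
  \frac{\d}{\d t}\oint\phi\cdot\d\gamma_i
  =\oint\curl\phi\cdot(\partial_t\gamma_i\times\d\gamma_i)\,,
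\]
the measure $q[\gamma(t)]$ is then a weak solution. Unless we say otherwise, curves are parametrized by $\sigma\in\T$ with constant speed, and the point $\sigma=0$ of a filament moves with the fluid.

\begin{theorem}\label{t.wp}
Every link is the initial value of a filament solution on $[0,c/\Lambda]$, where $c>0$ does not depend on $\alpha$. For the second grade kernel, if $\gamma$ is a filament solution on $[0,T]$, then $q[\gamma]$ is the only weak solution on $[0,T]$ with initial value $q[\gamma(0)]$.
\end{theorem}

\begin{remark}
Thus the filament coadjoint orbits of Marsden and Weinstein \cite{MW}, on which the Euler energy is infinite, carry a well defined local second grade dynamics.
\end{remark}

\begin{theorem}\label{t.conv}
Let $\beta$ be a smooth solution of \eqref{e.bf} such that $\beta(\theta)$ is a link for every $\theta\in[0,\Theta]$, and set $T_\alpha=4\pi\Theta/\Lambda$. For all sufficiently small $\alpha$, every filament solution $\gamma^\alpha$ with initial value $\beta(0)$ extends to $[0,T_\alpha]$, and for every $k$,
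\begin{equation}\label{e.rate}
  \sup_{t\in[0,T_\alpha]}
  \Bigl\lVert\gamma^\alpha(t)-\beta\Bigl(\frac{\Lambda t}{4\pi}\Bigr)\Bigr\rVert_{H^k(\T)}
  \le\frac{C_k}\Lambda\,,
\end{equation}
with $C_k$ independent of $\alpha$.
\end{theorem}

\begin{remark}
The rate is optimal, as Corollary~\ref{c.law} below shows for a circle. The embeddedness hypothesis cannot be dropped either. Two linked circles with different binormal velocities eventually separate under \eqref{e.bf}, whereas a filament solution preserves their linking number.
\end{remark}

Our last theorem concerns smooth solutions. Let $\nu_\varepsilon$ be a standard radial mollifier supported in the ball of radius $\varepsilon$.

\begin{theorem}\label{t.tubes}
Let $\beta$ be as in Theorem~\ref{t.conv}, fix $M_0$, and let $\alpha$ be sufficiently small. Let $q_0\in C_c^\infty(\R^3)$ be divergence free, and assume one of the following.
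\begin{itemize}
\item[(a)] The kernel is \eqref{e.sg}, and $q_0=\nu_\varepsilon*q[\beta(0)]$ with $\varepsilon$ below a threshold $\varepsilon_0(\alpha)>0$.
\item[(b)] The kernel $G^\alpha$ is smooth on $\R^3$, $q_0$ is supported within distance $\varepsilon\le\alpha^9$ of $\beta(0)$, its flux along the $i$th tube is $\Gamma_i$, and $\norm{q_0}{L^1}\le M_0$.
\end{itemize}
Then the smooth solution of \eqref{e.pde} exists on $[0,T_\alpha]$. With $\theta=\Lambda t/(4\pi)$, the support of $q(t)$ lies within distance $C/\Lambda$ of $\beta(\theta)$, and
\begin{equation}\label{e.weak}
  \Bigl|\int\phi\cdot\bigl(q(t)-q[\beta(\theta)]\bigr)\Bigr|
  \le\frac C\Lambda\,\norm\phi{C^1}\,.
\end{equation}
In case {\rm(b)}, the support lies within distance $C\varepsilon$ of a link which is $C/\Lambda$-close to $\beta(\theta)$ in $C^1$. The constant $C$ is independent of $\alpha$, $\varepsilon$, and $q_0$.
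\end{theorem}

\begin{remark}
In both theorems the physical vorticity converges weakly to $q[\beta(\theta)]$, because $-\Delta G^\alpha$ is an approximate identity. The core radius is always the regularization length $\alpha$. Our results therefore do not settle the conjecture for the Euler equations themselves, which would correspond to $\alpha\ll\varepsilon$.
\end{remark}

\begin{remark}
Several tools are borrowed. The extraction of a leading operator in the constant speed parametrization goes back to Hou, Lowengrub, and Shelley \cite{HLS}. Gancedo \cite{G} combined this parametrization with symmetrization in energy estimates for sharp fronts. The use of the unit length of the tangent to recover a derivative is familiar from Schr\"odinger maps \cite{SSB}, and our uniqueness proof follows the scheme of Yudovich \cite{Y}. The main new estimates are Lemmas~\ref{l.rem} and~\ref{l.B}.
\end{remark}

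\section{Kernel estimates}

We write $\nabla G^\alpha(x)=-F(|x|)\,x/(4\pi)$ with $F(r)=-g'(r/\alpha)/(\alpha^2r)$, so that
\begin{equation}\label{e.bs}
  u[\gamma](x)=\sum_j\frac{\Gamma_j}{4\pi}
  \oint F(|\gamma_j-x|)\,(\gamma_j-x)\times\d\gamma_j\,.
\end{equation}
By \eqref{e.g},
\begin{equation}\label{e.F}
  |F^{(k)}(r)|\le C_k\,\frac{w(r)}{r^{2+k}}\,,\qquad\text{where}\quad
  w(r)=\frac{|r|}{(|r|+\alpha)^2}\,,\quad \int_{-1}^1w\le4\Lambda\,.
\end{equation}
Lemmas~\ref{l.rem} and~\ref{l.B} use no other property of $F$.

Let $\ell_i$ be the length and $\tau_i$ the unit tangent of $\gamma_i$, and put
$\norm\tau{H^m}^2=\sum_i(1+\norm{\partial_\sigma^m\tau_i}{L^2}^2)$. We call a link \emph{$M$-regular} if $\norm\tau{H^3}\le M$ and
\[
  M^{-1}\le\ell_i\le M\,,\quad
  |\gamma_i(\sigma)-\gamma_i(\tilde\sigma)|\ge\frac{\operatorname{dist}_\T(\sigma,\tilde\sigma)}M\,,\quad
  \operatorname{dist}(\gamma_i,\gamma_j)\ge\frac1M\quad(i\ne j)\,.
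\]
In this section $\gamma$ is $M$-regular, $m\ge3$, and $A=\norm\tau{H^m}\ge1$. Implicit constants may depend on $M$, $m$, the kernel constants, and the circulations, but not on $\alpha$ or $A$. In particular $\norm\tau{C^2}\lesssim1$. We use the Moser inequalities \cite[Chapter~13]{T}
\begin{equation}\label{e.moser}
  \norm{v^{(j)}\tilde v^{(k)}}{L^2}\lesssim
  \norm v{L^\infty}\norm{\tilde v}{H^{j+k}}+\norm v{H^{j+k}}\norm{\tilde v}{L^\infty}
\end{equation}
and $\norm{\Phi(v)}{H^k}\lesssim\norm\Phi{C^k}\norm v{H^k}$, the latter for $\Phi(0)=0$ and $\norm v{L^\infty}\lesssim1$.

Fix one component, drop its index, and regard it as a periodic function of the arc length $s$. For a function $v$ of $s$ we write
\[
  v_+=v(s+h)\,,\qquad [v]=v_+-v\,.
\]
Primes and norms refer to $s$, with $h$ fixed. The two basic quantities are
\[
  N=[\gamma]\times\tau_+\,,\qquad
  Q=1-\frac{|[\gamma]|^2}{h^2}
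   =\frac12\int_0^1\!\!\int_0^1|\tau(s+ah)-\tau(s+\tilde ah)|^2\,\d a\,\d\tilde a\,.
\]
Choose $h_0=h_0(M)<1/(4M)$ such that $Q\le1/2$ for $|h|\le2h_0$. Let $\psi$ be a smooth even cut-off, supported in $|h|<2h_0$ and equal to one on $|h|\le h_0$, and define
\[
  f(h)=\psi(h)F(|h|)\,,\qquad
  B(v,\tilde v)=\int f(h)\,[v]\times\tilde v_+\,\d h\,.
\]
The function $f$ is even, and $\int|f|h^2\,\d h\lesssim\Lambda$. We first show that the chord in \eqref{e.bs} may be replaced by the arc, with an error as regular as the curve itself.

\begin{lemma}\label{l.rem}
We have $u[\gamma]\circ\gamma=\frac\Gamma{4\pi}B(\gamma,\tau)+U$, where $\norm U{H^{m+1}}\lesssim\Lambda A$.
\end{lemma}

\begin{proof}
The contribution of the other components, and that of the same component weighted by $1-\psi$, involve $F(r)$ only for $r\gtrsim1$. They have the form $\Psi(s,\gamma(s))$, where all derivatives of $\Psi$ are bounded in terms of $M$. Their $H^{m+1}$ norm is thus $O(A)$. What remains of $U$ is a multiple of
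\[
  U_1=\int\psi\,E\,N\,\d h\,,\qquad E=F(|[\gamma]|)-F(|h|)\,.
\]

Write $N=([\gamma]-h\tau_+)\times\tau_+$ and use
\begin{equation}\label{e.taylor}
  [\gamma]-h\tau_+=\int_0^h\bigl(\tau(s+a)-\tau_+\bigr)\,\d a
  =-\int_0^ha\,\tau'(s+a)\,\d a\,.
\end{equation}
Together with \eqref{e.moser}, this gives
\begin{equation}\label{e.N}
  \norm N{L^\infty}\lesssim h^2\,,\qquad
  \norm N{H^{m-1}}\lesssim h^2A\,,\qquad
  \norm N{H^m}\lesssim|h|A\,.
\end{equation}
Leibniz' rule and \eqref{e.moser} also give
\begin{equation}\label{e.Ntop}
  \norm{N^{(m+1)}-[\gamma]\times\tau_+^{(m+1)}}{L^2}\lesssim A\,.
\end{equation}

The integral formula for $Q$ shows that $\norm Q{C^1}\lesssim h^2$, that $|\partial_hQ|\lesssim|h|$, and that
\begin{equation}\label{e.Q}
  \norm Q{H^{m-1+j}}\lesssim|h|^{2-j}A
\end{equation}
for $j=0,1$. The bound also holds for $j=2$. Indeed $(\tau+\tau_+)\cdot[\tau]=0$, so
\[
  Q'=-\frac2h\,\Bigl(\frac{[\gamma]}h-\frac{\tau+\tau_+}2\Bigr)\cdot[\tau]\,,
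\]
and both factors in the scalar product are $O(|h|)$ in $L^\infty$ and $O(A)$ in $H^m$.

Now $E=\Phi_h(Q)$ with $\Phi_h(z)=F(|h|\sqrt{1-z})-F(|h|)$. By \eqref{e.F}, each $z$-derivative of $\Phi_h$ is $O(w/h^2)$ on $[0,1/2]$, and $|\partial_h\Phi_h(z)|\lesssim zw/|h|^3$. Here $w=w(h)$. Therefore
\begin{equation}\label{e.E}
  \norm E{C^1}+|h|\,\norm{\partial_hE}{L^\infty}\lesssim w\,,\qquad
  \norm E{H^{m-1+j}}\lesssim\frac{wA}{|h|^j}\quad(j=0,1,2)\,.
\end{equation}
In $(EN)^{(m+1)}$, the terms in which $E$ is differentiated are bounded in $L^2$ by
\[
  \norm{E'}{L^\infty}\norm N{H^m}+\norm{E'}{H^m}\norm N{L^\infty}\lesssim wA\,.
\]
By \eqref{e.Ntop}, the remaining term is $E\,[\gamma]\times\partial_h\tau_+^{(m)}$ up to $O(wA)$ in $L^2$. We integrate it by parts in $h$. The factor $\psi E[\gamma]$ vanishes at $h=0$, and its $h$-derivative is $O(w)$ by \eqref{e.E}. Hence $\norm{U_1}{H^{m+1}}\lesssim A\int_{-1}^1w\lesssim\Lambda A$.
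\end{proof}

The term $B(\gamma,\tau)$ loses two derivatives when estimated uniformly in $\alpha$. The next lemma shows that this loss cancels in the energy estimate.

\begin{lemma}\label{l.B}
Let $W=\tau^{(m)}$. Then $\norm{\tau\cdot W}{H^1}\lesssim A$, and
\[
  \norm{\tau\cdot B(\gamma,\tau)'}{H^{m-1}}\lesssim\Lambda A\,,\qquad
  \Bigl|\int W\cdot B(\gamma,\tau)^{(m+1)}\,\d s\Bigr|\lesssim\Lambda A^2\,.
\]
\end{lemma}

\begin{proof}
Differentiating $|\tau|^2=1$, we find
\[
  p\equiv\tau\cdot W=-\frac12\sum_{j=1}^{m-1}\binom mj\tau^{(j)}\cdot\tau^{(m-j)}\,.
\]
The first bound follows from \eqref{e.moser} with $v=\tilde v=\tau'$. Next, $B(\gamma,\tau)'=B(\tau,\tau)+B(\gamma,\tau')$, and $B(\tau,\tau)=-\int f\,\tau\times\tau_+\,\d h$ is orthogonal to $\tau$. Hence
\[
  \tau\cdot B(\gamma,\tau)'=\int f\det\bigl(\tau,[\gamma]-h\tau,\tau_+'\bigr)\,\d h\,.
\]
The middle entry is $O(h^2)$ in $L^\infty$ and $O(h^2A)$ in $H^{m-1}$. This proves the second bound.

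For the third, put $\bb=\tau\times\tau'$. As $\tau'=\bb\times\tau$, any two vectors $X$ and $Y$ satisfy
\begin{equation}\label{e.det}
  \det(X,\tau',Y)=(\bb\cdot Y)(\tau\cdot X)-(\bb\cdot X)(\tau\cdot Y)\,.
\end{equation}
Since $[\tau]$ and $[\bb]$ are $O(|h|)$, it follows that
\begin{align}
  J(h)\equiv\int\det(W,\tau',W_+)\,\d s
  &=\int\bigl((\bb\cdot W)_+\,p-(\bb\cdot W)\,p_+\bigr)\,\d s+O(|h|A^2)\notag\\
  &=\int(\bb\cdot W)\bigl(p(s-h)-p(s+h)\bigr)\,\d s+O(|h|A^2)\notag\\
  &=O(|h|A^2)\,.\label{e.J}
\end{align}
Because $[\tau]=h\tau'+O(h^2)$, we conclude that
\begin{equation}\label{e.I}
  I\equiv\iint f\det(W,[\tau],W_+)\,\d s\,\d h=O(\Lambda A^2)\,.
\end{equation}

By Leibniz' rule, we must bound
\[
  I_j=\int W\cdot B(\gamma^{(j)},\tau^{(m+1-j)})\,\d s\,,\qquad 0\le j\le m+1\,.
\]
First, $I_1=I$. The substitution $(s,h)\mapsto(s+h,-h)$ preserves $f\,\d s\,\d h$ and exchanges $v$ with $v_+$. Averaging over it gives
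\[
  I_{m+1}=\iint f\det(W,W_+,\tau_+)=\frac12\iint f\det(W,W_+,[\tau])=-\frac I2\,.
\]
In $I_0$ we write $W_+'=\partial_hW_+$ and integrate by parts:
\[
  I_0=-\iint\det\bigl(W,(\partial_hf)[\gamma],W_+\bigr)-\iint f\det(W,\tau_+,W_+)\,.
\]
For fixed $\alpha$ both integrands are bounded and there is no boundary term at $h=0$, because $W\times W_+=O(|h|)$. The vector $(\partial_hf)[\gamma]$ is invariant under the substitution, so the first integral equals its own negative. Thus $I_0=I_{m+1}$.

In $I_m$ we use $[\gamma^{(m)}]=\int_0^hW(s+a)\,\d a$ and $\tau_+'=\tau'+O(|h|)$. By \eqref{e.J},
\[
  \int\det\bigl(W,[\gamma^{(m)}],\tau_+'\bigr)\,\d s
  =-\int_0^hJ(a)\,\d a+O(h^2A^2)=O(h^2A^2)\,,
\]
and so $I_m=O(\Lambda A^2)$.

Finally, let $2\le j\le m-1$, $v=\tau^{(j-1)}$, and $\tilde v=\tau^{(m+1-j)}$. As $f$ is even,
\[
  B(v,\tilde v)=\int f\,\Bigl([v]\times[\tilde v]
  +\tfrac12\bigl(v(s+h)+v(s-h)-2v(s)\bigr)\times\tilde v\Bigr)\,\d h\,.
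\]
The expression in parentheses is $h^2$ times a weighted average of products of translates of $v'$ and $\tilde v'$, or of $v''$ and $\tilde v$. Each product consists of two derivatives of $\tau''$ whose orders add up to $m-2$. By \eqref{e.moser} it is $O(A)$ in $L^2$. Hence $I_j=O(\Lambda A^2)$.
\end{proof}

The last estimate of this section is the classical local induction computation, carried out in Sobolev norms.

\begin{lemma}\label{l.lia}
We have $\norm{u[\gamma]\circ\gamma-\frac{\Gamma\Lambda}{4\pi}\,\tau\times\tau'}{H^{m-2}}\lesssim A$.
\end{lemma}

\begin{proof}
By \eqref{e.N} and \eqref{e.E}, $\norm{EN}{H^{m-1}}\lesssim wh^2A$, so $\norm U{H^{m-1}}\lesssim A$. By \eqref{e.taylor}, $N=\frac12h^2\,\tau\times\tau'+O(|h|^3A)$ in $H^{m-2}$, and $\int|f||h|^3\,\d h\lesssim1$. Lastly, $h^2F(h)$ is $O(h/\alpha^2)$ for $0<h\le\alpha$ and equals $1/h+O(\alpha^2/h^3)$ for $h\ge\alpha$. Hence $\frac12\int fh^2\,\d h=\Lambda+O(1)$.
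\end{proof}

\section{Well-posedness}

For use in Section~\ref{s.tubes}, we allow an additional smooth velocity field $e(x,t)$. Each component then evolves by
\begin{equation}\label{e.forced}
  \partial_t\gamma=V+\lambda\tau\,,\qquad V=(u[\gamma]+e)\circ\gamma\,,\qquad\lambda|_{\sigma=0}=0\,,
\end{equation}
where $\lambda$ keeps the speed constant in $\sigma$. Let $\mu=\tau\cdot V'$ be the stretching rate, and $\bar\mu$ its mean over the component. Differentiating $\partial_\sigma\gamma=\ell\tau$ in time gives
\begin{equation}\label{e.tau}
  \dot\ell=\bar\mu\,\ell\,,\qquad\lambda'=\bar\mu-\mu\,,\qquad
  \partial_t\tau=V'-\mu\tau+\lambda\tau'\,.
\end{equation}

\begin{lemma}\label{l.energy}
Let $m\ge3$, let $F$ satisfy \eqref{e.F}, and let $\gamma$ solve \eqref{e.forced}. At any time when $\gamma$ is $M$-regular and $\norm e{C^{m+1}}\le1$,
\[
  \frac{\d}{\d t}\norm\tau{H^m}^2\lesssim\Lambda\,\norm\tau{H^m}^2\,,\qquad
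  \norm{\partial_t\gamma}{H^{m-1}}\lesssim\Lambda\,\norm\tau{H^m}\,.
\]
\end{lemma}

\begin{proof}
Since $\norm{e\circ\gamma}{H^{m+1}}\lesssim A$, we can include $e\circ\gamma$ in $U$. Lemmas~\ref{l.rem} and~\ref{l.B}, applied with the indices $3$ and $m$, give
\[
  \norm\mu{L^\infty}+\norm\lambda{C^1}\lesssim\Lambda\,,\qquad
  \norm\mu{H^{m-1}}+\norm\lambda{H^m}\lesssim\Lambda A\,.
\]
As $B(\gamma,\tau)=\int fN\,\d h$, the bound on $\partial_t\gamma$ follows from \eqref{e.N}. For the other bound we use
\[
  \frac{\d}{\d t}\int_\T|\partial_\sigma^m\tau|^2\,\d\sigma
  =2\ell^{2m-1}\int W\cdot(V'-\mu\tau+\lambda\tau')^{(m)}\,\d s\,.
\]
The contribution of $V'$ is $O(\Lambda A^2)$ by the same two lemmas. Inequality \eqref{e.moser}, applied to the pairs $(\mu,\tau')$ and $(\lambda',\tau')$, shows that
\[
  (\mu\tau)^{(m)}=\mu^{(m)}\tau+O(\Lambda A)\,,\qquad
  (\lambda\tau')^{(m)}=\lambda W'+O(\Lambda A)\qquad\text{in }L^2\,.
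\]
After an integration by parts, the two leading terms contribute $\int\mu^{(m-1)}(\tau\cdot W)'\,\d s$ and $-\frac12\int\lambda'|W|^2\,\d s$. Both are $O(\Lambda A^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.wp}]
We construct the solution by compactness, and then compare it with an arbitrary weak solution in the energy norm.

\begin{step}\label{s.exist}
Construct a filament solution.
\end{step}

The functions $F_\delta(r)=F(\sqrt{r^2+\delta^2})$ satisfy \eqref{e.F} uniformly in $\delta>0$. Moreover, $F_\delta(|x|)\,x$ is smooth with bounded derivatives. For this kernel, $\partial_tX=u[X]\circ X$ is a locally Lipschitz ordinary differential equation in $C^1(\T)$. Each $C^k$ norm of $u[X]$ is bounded by a $\delta$-dependent multiple of the total length. The solution is therefore a smooth link, and it continues as long as its length is bounded. Reparametrizing, we obtain a solution $\gamma_\delta$ of \eqref{e.forced} with $e=0$.

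Choose $M$ so that the initial link is $M/2$-regular. Lemma~\ref{l.energy} with $m=3$ controls $\norm\tau{H^3}$ and $\norm{\partial_t\gamma_\delta}{C^1}$. Hence $\gamma_\delta$ stays $M$-regular on $[0,c/\Lambda]$, with $c$ independent of $\alpha$ and $\delta$. By the same lemma, $\gamma_\delta$ and $\partial_t\gamma_\delta$ are bounded in every $H^m$ on this interval, uniformly in $\delta$. As $\delta\to0$, a subsequence converges in every $C^k$, uniformly in time. Since $|rF_\delta(r)|\lesssim\alpha^{-2}$, dominated convergence identifies the limit of $V$, and interpolation identifies those of $\mu$ and $\lambda$. The limit is a filament solution.

The same bounds show that a filament solution which is $M$-regular on a bounded interval $[0,T)$ converges to a smooth link as $t\to T$. It can then be continued beyond $T$.

\begin{step}
Derive an identity for the relative energy.
\end{step}

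Now let $g$ be given by \eqref{e.sg}. For the rest of the proof, constants may depend on $\alpha$ and on the two solutions. Let $\tilde q=q[\gamma]$ and $\tilde u=u[\gamma]$, and let $q$ be a weak solution with the same initial value and with velocity $u$. Set $z=q-\tilde q$ and $v=u-\tilde u$. From
\begin{equation}\label{e.Gk}
  |\nabla^kG^\alpha(x)|\lesssim|x|^{1-k}(1+|x|)^{-2}\,,\qquad k\ge1\,,
\end{equation}
we see that $v$ is continuous in $x$, vanishes at infinity, and is bounded in $L^\infty\cap H^1\cap W^{1,5/2}$ uniformly in time. Define
\[
  \mathcal E=\norm v{L^2}^2+\alpha^2\norm{\nabla v}{L^2}^2\,.
\]
The corresponding energy of $\nu_\delta*v$ equals $\int(\nu_\delta*z)\cdot G^\alpha*(\nu_\delta*z)$. By \eqref{e.pde}, its time derivative is
\[
  2\int(\nu_\delta*\nu_\delta*v)\cdot(v\times q+\tilde u\times z)\,.
\]
We integrate in time and let $\delta\to0$. Since $v\cdot(v\times q)=0$, dominated convergence gives
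\begin{equation}\label{e.rel}
  \mathcal E(t)=2\int_0^t\!\int(v\times\tilde u)\cdot z\,.
\end{equation}

\begin{step}
Show that the relative energy vanishes.
\end{step}

Let $d$ be the distance to $\gamma(t)$. By \eqref{e.Gk} and the chord-arc condition,
\[
  |\nabla\tilde u|\lesssim\ln(2+1/d)\,,\qquad|\nabla^2\tilde u|\lesssim1+1/d\,.
\]
Suppose first that $v$ and $z$ have been mollified. We use $z=\curl(1-\alpha^2\Delta)v$ and $\curl(v\times\tilde u)=\tilde u\cdot\nabla v-v\cdot\nabla\tilde u$, and integrate by parts. The transport terms drop out because $\operatorname{div}\tilde u=0$, leaving
\begin{equation}\label{e.ibp}
  \Bigl|\int(v\times\tilde u)\cdot z\Bigr|\lesssim
  \int|\nabla\tilde u|\,\bigl(|v|^2+|\nabla v|^2\bigr)+\int|\nabla^2\tilde u|\,|v|\,|\nabla v|\,.
\end{equation}

Let $\rho>0$ be small. On $\{d<\rho\}$ we have $\norm{\nabla\tilde u}{L^5}+\norm{\nabla^2\tilde u}{L^{5/3}}\lesssim\rho^{1/5}$. By H\"older's inequality, this region contributes $O(\rho^{1/5})$ to the right side of \eqref{e.ibp}.

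On a disc $D$ of small fixed radius $r_0$ normal to the link, radial integration gives
\[
  \int_0^{2\pi}|v(r,\vartheta)|^2\,\d\vartheta\lesssim\ln(2r_0/r)\,\norm v{H^1(D)}^2\,.
\]
We integrate against $\d r/r$ and along the link, and obtain
$\norm{v/d}{L^2(\{d>\rho\})}\lesssim\ln(1/\rho)\,\norm v{H^1}$. Hence
\[
  \Bigl|\int(v\times\tilde u)\cdot z\Bigr|\lesssim\ln(1/\rho)\,\mathcal E+\rho^{1/5}\,.
\]
The mollification can now be removed, since $v$ converges uniformly and $z$ weakly. By \eqref{e.rel} and Gronwall's inequality, $\mathcal E(t)\lesssim\rho^{1/5-Ct}$. Letting $\rho\to0$ gives $\mathcal E=0$ on $[0,1/(10C)]$. Finitely many repetitions cover $[0,T]$.
\end{proof}

\section{Convergence}

The growth rate in Lemma~\ref{l.energy} is bounded in the time variable $\theta$, provided that the link stays $M$-regular. We verify this condition by comparison with $\beta$. Fix $M$ such that $\beta(\theta)$ is $M/2$-regular for all $\theta\in[0,\Theta]$. Constants may now depend on $\beta$ and $\Theta$, and are again independent of $\alpha$.

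\begin{lemma}\label{l.compare}
Let $\alpha$ be sufficiently small. Let $\gamma$ solve \eqref{e.forced} on $[0,T]\subset[0,T_\alpha]$, with $\gamma(0)=\beta(0)$ and $\sup_t\norm e{C^5}\le1$. Then, on this interval, $\gamma(t)$ is $3M/4$-regular and
\[
  \norm{\gamma(t)-\beta(\theta)}{H^2}\lesssim1/\Lambda\,.
\]
If $e=0$, the estimate holds in every $H^k$.
\end{lemma}

\begin{proof}
We work on the largest initial interval on which $\gamma$ is $M$-regular. Take $k=1$, or any $k\ge1$ if $e=0$. Lemma~\ref{l.energy} gives $\norm\tau{H^{k+3}}\lesssim1$. By Lemma~\ref{l.lia},
\[
  V=\frac{\Gamma\Lambda}{4\pi}\,\tau\times\tau'+O(1)\qquad\text{in }H^{k+1}\,.
\]
The leading term does not contribute to $\mu$, so $\norm\mu{H^k}+\norm\lambda{H^{k+1}}\lesssim1$. In particular $\ell=\ell_0+O(1/\Lambda)$, where $\ell_0$ is the constant length of the corresponding component of $\beta$. With $c_0=\Gamma/\ell_0^2$, equation \eqref{e.tau} becomes
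\[
  \partial_\theta\tau=c_0\,\tau\times\partial_\sigma^2\tau+r\,,\qquad\norm r{H^k}\lesssim1/\Lambda\,.
\]
The unit tangent $\xi$ of $\beta$ solves the same equation with $r=0$. Thus $Z=\tau-\xi$ satisfies
\[
  \partial_\theta Z=c_0\,\tau\times\partial_\sigma^2Z+c_0\,Z\times\partial_\sigma^2\xi+r\,,\qquad Z(0)=0\,.
\]

Put $Y=\partial_\sigma^kZ$. Integration by parts gives
\begin{align*}
  \int Z\cdot(\tau\times\partial_\sigma^2Z)\,\d\sigma&=O(\norm Z{H^1}^2)\,,\\
  \int Y\cdot\partial_\sigma^k(\tau\times\partial_\sigma^2Z)\,\d\sigma
  &=(k-1)\int\det(Y,\partial_\sigma\tau,\partial_\sigma Y)\,\d\sigma+O(\norm Z{H^k}^2)\,.
\end{align*}
Differentiating the identity $\tau\cdot Z=|Z|^2/2$, we find
\[
  \norm{\tau\cdot Y}{H^1}\lesssim\norm Z{L^\infty}\norm Z{H^{k+1}}+\norm Z{H^k}\lesssim\norm Z{H^k}\,.
\]
By \eqref{e.det} and one more integration by parts, the determinant term is also $O(\norm Z{H^k}^2)$. Gronwall's inequality now yields $\norm Z{H^k}\lesssim1/\Lambda$.

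It follows that $\partial_\sigma(\gamma-\beta)=\ell\tau-\ell_0\xi$ is $O(1/\Lambda)$ in $H^k$. Also $\partial_\theta(\gamma-\beta)$ is $O(1/\Lambda)$ in $L^2$, by \eqref{e.bf} and \eqref{e.forced}. Hence $\norm{\gamma-\beta}{H^{k+1}}\lesssim1/\Lambda$.

Finally, take $k=1$ and interpolate with the $H^4$ bound on $\tau$. This gives $\norm{\gamma-\beta}{H^4}\lesssim\Lambda^{-1/3}$. For small $\alpha$, the link $\gamma$ is therefore $3M/4$-regular. By continuity, the interval under consideration is all of $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.conv}]
By Lemma~\ref{l.compare} with $e=0$, a filament solution is $M$-regular and satisfies \eqref{e.rate} for as long as it exists within $[0,T_\alpha]$. By Step~\ref{s.exist} of the proof of Theorem~\ref{t.wp}, it extends to the whole interval.
\end{proof}

The uniform bounds also justify the nonlocal correction to \eqref{e.bf} which appears in formal matched asymptotics \cite{CT,Sa}. Let
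\[
  c_g=\lim_{R\to\infty}\Bigl(-\int_0^Rr\,g'(r)\,\d r-\ln R\Bigr)\,.
\]
For \eqref{e.sg}, this is Euler's constant minus one.

\begin{corollary}\label{c.law}
On each component $\gamma$ of the link $\gamma^\alpha$ in Theorem~\ref{t.conv}, the fluid velocity is
\[
  \frac\Gamma{4\pi}\,\lim_{\rho\to0}\biggl((\Lambda+c_g+\ln\rho)\,\tau\times\tau'
  +\int_{\rho<|h|<\ell/2}\frac{[\gamma]\times\tau_+}{|[\gamma]|^3}\,\d h\biggr)
  +u_*+O(\alpha^2\Lambda)\,,
\]
uniformly on $[0,T_\alpha]$. Here $u_*$ is the unregularized Biot--Savart field of the other components.
\end{corollary}

\begin{proof}
The function $H(r)=F(r)-r^{-3}$ satisfies $|H|+r|H'|\lesssim\alpha^2w(r)/r^4$. Its contribution from $r\gtrsim1$ is thus $O(\alpha^2)$. As $\tau$ is bounded in $C^3$, for $|h|\le h_0$ we have
\[
  H(|[\gamma]|)\,N=H(|h|)\bigl(\tfrac12h^2\,\tau\times\tau'+h^3N_3(s)\bigr)+O(\alpha^2w(h))
\]
with some vector $N_3(s)$. The cubic term is odd in $h$, and $\int_\rho^\infty h^2H(h)\,\d h=\Lambda+c_g+\ln\rho+o(1)$ as $\rho\to0$.
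\end{proof}

A circle of radius $R$ therefore travels with speed $\frac\Gamma{4\pi R}(\Lambda+c_g+\ln4R)+O(\alpha^2\Lambda)$. This shows that the rate in \eqref{e.rate} cannot be improved.

\section{Smooth vortex tubes}\label{s.tubes}

A smooth solution of \eqref{e.pde} is given in terms of its volume preserving flow $\eta$ by Cauchy's formula $q\circ\eta=(\nabla\eta)\,q_0$. The growth of $|\nabla\eta|$ along a trajectory depends only on the strain $\Def u=(\nabla u+\nabla u^t)/2$. In both parts of Theorem~\ref{t.tubes} we use the fact that, close to a filament, the strain is much smaller than the rotation.

\begin{proof}[Proof of Theorem~\ref{t.tubes}{\rm(a)}]
In this proof $\alpha$ is fixed. Constants may depend on $\alpha$ but not on $\varepsilon$. The standard energy method \cite[Chapter~3]{MB} gives a local smooth solution with
\[
  \frac{\d}{\d t}\norm q{H^m}
  \lesssim\bigl(\norm{\nabla u}{L^\infty}+\norm q{L^\infty}\bigr)\norm q{H^m}\,.
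\]
By \eqref{e.Gk}, $\norm{\nabla u}{L^\infty}\lesssim\norm q{L^1\cap L^\infty}$. The solution thus continues as long as $\nabla\eta$ is bounded.

Let $X(\sigma,t)$ be the solution $\gamma^\alpha$ on $[0,T_\alpha]$, reparametrized so that $\partial_tX=u[X]\circ X$. Primes and shifts now refer to $\sigma$, and $\tau=X'/|X'|$. For $|a|\le\varepsilon$ set
\[
  X_a(\sigma,t)=\eta(X(\sigma,0)+a,t)\,,\qquad z_a=X_a-X\,,\qquad
  \NN_k=\sup_a\norm{z_a^{(k)}}{L^2}\,.
\]
Write $\d\nu=\nu_\varepsilon(a)\,\d a$ and $\bar z=\int z_a\,\d\nu$. Cauchy's formula gives $q=\int q[X_a]\,\d\nu$. We work on the largest initial subinterval of $[0,T_\alpha]$ on which the solution exists and
\begin{equation}\label{e.boot}
  \NN_0+\NN_1+\NN_2\le\varepsilon^{1/2}\,.
\end{equation}
There $\norm{z_a}{C^{1,1/2}}\lesssim\varepsilon^{1/2}$, so the $X_a$ satisfy a uniform chord-arc condition.

\setcounter{step}{0}
\begin{step}
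Bound the strain.
\end{step}

We have $K(y)\equiv\nabla G^\alpha(y)=\varphi(|y|)\,\hat y$, where $\hat y=y/|y|$ and $\varphi$ is smooth on $[0,\infty)$. Thus $|\nabla^jK|\lesssim|y|^{-j}$, and
\begin{equation}\label{e.DK}
  \nabla K(y)=\frac{\varphi(|y|)}{|y|}\,(\mathrm{Id}-\hat y\otimes\hat y)+\varphi'(|y|)\,\hat y\otimes\hat y\,.
\end{equation}
Multiples of the identity in \eqref{e.DK} do not contribute to the strain. The strain induced at $x$ by one component of $X_a$ is therefore at most a constant times $\int|y\times X_a'|\,|y|^{-2}\,\d\sigma$, where $y=x-X_a(\sigma)$.

Let $X_a(\sigma_0)$ be a point of this component nearest to $x$, at distance $d$. Then $|y|\gtrsim d+|\sigma-\sigma_0|$ and $|y\times X_a'|\lesssim d+|\sigma-\sigma_0|^{3/2}$, so the integral is $O(1)$. Hence
\[
  |\Def u|\lesssim1\,,\qquad|\nabla\eta|\lesssim1\,,\qquad|X_a-X_b|\lesssim\varepsilon\,.
\]
The image of $\d\nu(b)\,\d\sigma$ under $X_b(\sigma)$ has density $O(\varepsilon^{-2})$ at $t=0$. Since $\eta$ preserves volume, this remains true at later times. For fixed $R$ and $0\le p<3$, it follows that
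\begin{equation}\label{e.near}
  \iint_{|h|<R\varepsilon}|X_a(\sigma)-X_b(\sigma+h)|^{-p}\,\d\nu(b)\,\d h\lesssim\varepsilon^{1-p}\,.
\end{equation}

\begin{step}
Isolate the logarithmic terms in the equation for $z_a$.
\end{step}

We claim that for $k=0,1,2$ and a large fixed $R$,
\begin{equation}\label{e.za}
  \partial_tz_a^{(k)}=\Gamma\varphi(0)\int_{R\varepsilon<|h|<1/2}
  \frac{z_a^{(k)}-\bar z_+^{(k)}}{|h|}\,\d h\times\tau+r_{a,k}\,,
\end{equation}
where, with the last term present only for $k=2$,
\begin{equation}\label{e.rk}
  \norm{r_{a,k}}{L^2}\lesssim\varepsilon+\NN_k+\lvert\ln\varepsilon\rvert\sum_{j<k}\NN_j
  +\mathbf 1_{k=2}\,\varepsilon^{-1}\sup_b\norm{z_b'}{L^8}^2\,.
\end{equation}

Put $y=X_a-X_{b,+}$. The interaction of a component with itself contributes $\Gamma\iint K(y)\times X_{b,+}'\,\d\nu(b)\,\d h$ to $\partial_tX_a$. We differentiate $k$ times in $\sigma$ at fixed $h$, and integrate the term $K(y)\times z_{b,+}^{(k+1)}$ by parts in $h$. Both operations are justified by mollifying $K$ and using \eqref{e.near}. The integrand becomes $P_k+S_k$, where
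\begin{align*}
  S_k&=\bigl(\nabla K(y)X_{b,+}'\bigr)\times z_{b,+}^{(k)}\,,\\
  P_0&=K(y)\times X_+'\,,\\
  P_1&=\bigl(\nabla K(y)y'\bigr)\times X_{b,+}'+K(y)\times X_+''\,,\\
  P_2&=\bigl(\nabla K(y)y''+\nabla^2K(y)(y',y')\bigr)\times X_{b,+}'\\
     &\qquad+2\bigl(\nabla K(y)y'\bigr)\times X_{b,+}''+K(y)\times X_+'''\,.
\end{align*}
The corresponding integrand $P_k^0$ for $\partial_tX^{(k)}$ is obtained by setting all $z_a$ to zero. Write
\[
  y=y_0+\zeta\,,\qquad y_0=X-X_+\,,\qquad\zeta=z_a-z_{b,+}\,,\qquad
  m_j=|z_a^{(j)}|+|z_{b,+}^{(j)}|\,.
\]
Then $|y_0|\gtrsim|h|$ and $|y_0^{(j)}|\lesssim|h|$, so $P_k^0=O(1)$. Also $m_1\lesssim\varepsilon^{1/2}$ and $|\zeta|\lesssim\varepsilon+\varepsilon^{1/2}|h|$. We fix $R$ so that $|\zeta|\le|y_0|/2$ for $|h|>R\varepsilon$.

For $|h|<R\varepsilon$, we use
\[
  |P_k|+|S_k|+|P_k^0|\lesssim1+\frac{\varepsilon+m_k}{|y|}
  +\mathbf 1_{k=2}\,\frac{\varepsilon^2+m_1^2}{|y|^2}\,.
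\]
Apply \eqref{e.near}, together with the Cauchy--Schwarz inequality for $m_k/|y|$ and H\"older's inequality with exponents $4$ and $4/3$ for $m_1^2/|y|^2$. The integral over this region is then bounded in $L^2(\d\sigma)$ by the right side of \eqref{e.rk}.

For $|h|>R\varepsilon$, let $\kappa(h)=1+\varepsilon/h^2+\varepsilon^{1/2}/|h|$. Its integral over this region is $O(1)$. The mean value theorem and \eqref{e.DK} give
\[
  |\nabla^jK(y)-\nabla^jK(y_0)|\lesssim\frac{|\zeta|}{|h|^{j+1}}\,,\qquad
  \nabla K=\frac{\varphi(0)}{|X'|\,|h|}\,(\mathrm{Id}-\tau\otimes\tau)+O(\kappa)\,,
\]
where the second formula holds on the whole segment from $y_0$ to $y$. Moreover, $X_{b,+}'=|X'|\,\tau+O(|h|+\varepsilon^{1/2})$. It follows that $|S_k|\lesssim\kappa m_k$ and
\[
  P_k-P_k^0=\varphi(0)\,\frac{\zeta^{(k)}\times\tau}{|h|}
  +O\Bigl(\kappa m_k+\frac1{|h|}\sum_{j<k}m_j+\mathbf 1_{k=2}\,\frac{m_1^2}{h^2}\Bigr)\,.
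\]
The first term gives the integral in \eqref{e.za}. The errors satisfy \eqref{e.rk} by Minkowski's inequality.

For the interaction of two distinct components, the same expressions occur with $|y|\gtrsim1$, and $|P_k+S_k-P_k^0|\lesssim\sum_{j\le k}m_j$. This proves the claim.

\begin{step}
Close the estimates.
\end{step}

Average \eqref{e.za} over $a$ and pair the result with $\bar z^{(k)}$. After the substitution $(\sigma,h)\mapsto(\sigma+h,-h)$, the integral term becomes a multiple of
\[
  \iint_{R\varepsilon<|h|<1/2}\det\bigl(\bar z^{(k)},\bar z_+^{(k)},[\tau]\bigr)\,\frac{\d\sigma\,\d h}{|h|}
  =O\bigl(\norm{\bar z^{(k)}}{L^2}^2\bigr)\,.
\]
In the equation for $(z_a-\bar z)^{(k)}$, the integral term is a multiple of $(z_a-\bar z)^{(k)}\times\tau$, so it does not change the $L^2$ norm. Since $z_a=a$ at $t=0$, we obtain
\[
  \NN_k(t)\lesssim\varepsilon+\int_0^t\Bigl(\NN_k+\sup_a\norm{r_{a,k}}{L^2}\Bigr)\,.
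\]
Gronwall's inequality gives first $\NN_0\lesssim\varepsilon$ and then $\NN_1\lesssim\varepsilon\lvert\ln\varepsilon\rvert$. By the Gagliardo--Nirenberg and Young inequalities,
\[
  \varepsilon^{-1}\norm{z_b'}{L^8}^2\lesssim\varepsilon^{-1}\NN_1^{5/4}\NN_2^{3/4}
  \le\NN_2+\varepsilon^{-4}\NN_1^5\,,
\]
and so $\NN_2\lesssim\varepsilon\lvert\ln\varepsilon\rvert^5$.

For small $\varepsilon$, these bounds improve \eqref{e.boot}. The solution therefore exists on $[0,T_\alpha]$, and $X_a\to X$ in $C^1$ as $\varepsilon\to0$, uniformly in $a$ and $t$. The assertions now follow from $q=\int q[X_a]\,\d\nu$ and Theorem~\ref{t.conv}.
\end{proof}

For part (b), constants are once more independent of $\alpha$. We need two lemmas.

\begin{lemma}\label{l.strain}
If $G^\alpha$ is smooth and $\gamma$ is $M$-regular, then $|\Def u[\gamma]|\lesssim\Lambda$ on $\gamma$.
\end{lemma}

\begin{proof}
Let $a$ be a unit vector. In the notation of Section~2, \eqref{e.bs} gives
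\[
  a\cdot\nabla u[\gamma](\gamma(s))\,a
  =-\frac\Gamma{4\pi}\int\psi\,\frac{F'(|[\gamma]|)}{|[\gamma]|}\,(a\cdot[\gamma])\,(a\cdot N)\,\d h+O(1)\,.
\]
By \eqref{e.F}, the quotient equals $F'(|h|)/|h|+O(w/h^2)$, and $F'(|h|)/|h|=O(w/h^4)$. The product of the other two factors is $\frac12h^3(a\cdot\tau)(a\cdot\bb)+O(h^4)$. The integrand is thus an odd integrable function of $h$ plus $O(w)$.
\end{proof}

An $M$-regular link has a tubular neighborhood whose radius depends only on $M$, and on which the nearest point projection $\Pi$ has bounded gradient. On each component of this neighborhood write $\Pi=\gamma_i\circ\varsigma$, where $\varsigma$ takes values in $\T$. By the coarea formula, the flux of a divergence free field $q$ supported in that component is $\int q\cdot\nabla\varsigma\,\d x$.

\begin{lemma}\label{l.flat}
Let $q$ be smooth, divergence free, and supported within a sufficiently small distance $d$ of an $M$-regular link $\gamma$, with fluxes $\Gamma_i$. Then
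\[
  \Bigl|\int\phi\cdot(q-q[\gamma])\Bigr|\lesssim d\,\norm q{L^1}\norm{\nabla\phi}{L^\infty}\,.
\]
\end{lemma}

\begin{proof}
Let $\Pi^*\phi=(\nabla\Pi)^t(\phi\circ\Pi)$. Near $\gamma_i$, this field is $(\oint\phi\cdot\d\gamma_i)\,\nabla\varsigma$ plus the gradient of a real valued function of $\varsigma$. Hence $\int\Pi^*\phi\cdot q=\int\phi\cdot q[\gamma]$. On the support of $q$,
\[
  \phi-\Pi^*\phi=\nabla\bigl(\phi(\Pi x)\cdot(x-\Pi x)\bigr)+O(d\,\norm{\nabla\phi}{L^\infty})\,,
\]
and the gradient integrates to zero against $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.tubes}{\rm(b)}]
Here $|\nabla^kG^\alpha|\lesssim\alpha^{-1-k}$ for all $k$. The flow equation
\[
  \partial_t\eta(x)=\int\nabla G^\alpha(\eta(x)-\eta(y))\times\bigl(\nabla\eta(y)\,q_0(y)\bigr)\,\d y
\]
is locally Lipschitz for $\eta-\mathrm{id}$ in the space of bounded $C^1$ maps with bounded gradient. Its solution is smooth, and it continues as long as $\norm q{L^1}$ is bounded.

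Let $\gamma(t)$ be the image of $\beta(0)$ under $\eta(\,\cdot\,,t)$, parametrized with constant speed. It solves \eqref{e.forced} with $e=u-u[\gamma]$. Let $\Omega$ be the closed $\varepsilon$-neighborhood of $\beta(0)$, and let $D\ge2$ be a constant to be chosen. Consider the largest initial subinterval of $[0,T_\alpha]$ on which $\gamma$ is $M$-regular and the operator norm of $\nabla\eta$ is at most $D$ on $\Omega$.

On this interval, $\eta(\Omega,t)$ lies within distance $D\varepsilon$ of $\gamma(t)$, and $\norm{q(t)}{L^1}\le DM_0$. The fluxes are constant. Indeed, by Cauchy's formula they equal $\int q_0\cdot\nabla(\varsigma\circ\eta)\,\d x$, and the maps $\varsigma\circ\eta$ at two nearby times differ by a real valued function. Lemma~\ref{l.flat}, applied to translates of the kernel and its derivatives, yields
\[
  \norm e{C^5}\lesssim D^2M_0\,\varepsilon\,\alpha^{-8}\le D^2M_0\,\alpha\,.
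\]
For small $\alpha$, Lemma~\ref{l.compare} therefore applies. It shows that $\gamma$ is $3M/4$-regular and $O(1/\Lambda)$-close to $\beta$ in $C^1$.

Next, $|\nabla^2u[\gamma]|\lesssim\alpha^{-4}$. By Lemma~\ref{l.strain}, on $\eta(\Omega,t)$ we have
\[
  |\Def u|\le C_1\bigl(\Lambda+D\varepsilon\alpha^{-4}\bigr)\,,
\]
with $C_1$ independent of $D$. Choose $D=2\exp(8\pi C_1\Theta)$, and then $\alpha$ so small that $D\alpha^5\le1$. The strain is then at most $2C_1\Lambda$, and so
\[
  |\nabla\eta|\le\exp(2C_1\Lambda T_\alpha)=D/2\qquad\text{on }\Omega\,.
\]
Both conditions defining the interval have been improved, so it is all of $[0,T_\alpha]$. The statements about the support follow. Finally, \eqref{e.weak} is a consequence of Lemma~\ref{l.flat} and the $C^1$ bound on $\gamma-\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCM} D.~Benedetto, E.~Caglioti, and C.~Marchioro, \emph{On the motion of a vortex ring with a sharply concentrated vorticity}, Math. Methods Appl. Sci. \textbf{23} (2000), 147--168.

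\bibitem{BB} L.~C. Berselli and H.~Bessaih, \emph{Some results for the line vortex equation}, Nonlinearity \textbf{15} (2002), 1729--1746.

\bibitem{BG} L.~C. Berselli and M.~Gubinelli, \emph{On the global evolution of vortex filaments, blobs, and small loops in 3D ideal flows}, Comm. Math. Phys. \textbf{269} (2007), 693--713.

\bibitem{BCF} H.~Bessaih, M.~Coghi, and F.~Flandoli, \emph{Mean field limit of interacting filaments for 3D Euler equations}, arXiv:1711.01414.

\bibitem{CT} A.~J. Callegari and L.~Ting, \emph{Motion of a curved vortex filament with decaying vortical core and axial velocity}, SIAM J. Appl. Math. \textbf{35} (1978), 148--175.

\bibitem{DR} L.~S. Da Rios, \emph{Sul moto d'un liquido indefinito con un filetto vorticoso di forma qualunque}, Rend. Circ. Mat. Palermo \textbf{22} (1906), 117--135.

\bibitem{DDMW} J.~D\'avila, M.~del Pino, M.~Musso, and J.~Wei, \emph{Travelling helices and the vortex filament conjecture in the incompressible Euler equations}, Calc. Var. Partial Differential Equations \textbf{61} (2022), 119.

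\bibitem{dP} M.~del Pino, R.~Juneman, M.~Musso, and J.~Wei, \emph{On the vortex filament conjecture for the Gross--Pitaevskii equation}, arXiv:2609.13078.

\bibitem{FIV} M.~A. Fontelos, M.~Ispizua, and L.~Vega, \emph{Evolution of viscous vortex filaments and soliton-type propagation}, arXiv:2607.21439.

\bibitem{FV} M.~A. Fontelos and L.~Vega, \emph{Evolution of viscous vortex filaments and desingularization of the Biot--Savart integral}, arXiv:2311.12246.

\bibitem{G} F.~Gancedo, \emph{Existence for the $\alpha$-patch model and the QG sharp front in Sobolev spaces}, Adv. Math. \textbf{217} (2008), 2569--2598.

\bibitem{GJZ} D.~Guo, I.-J. Jeong, and L.~Zhao, \emph{Global dynamics of a single vortex ring}, arXiv:2602.20131.

\bibitem{HMR} D.~D. Holm, J.~E. Marsden, and T.~S. Ratiu, \emph{Euler--Poincar\'e models of ideal fluids with nonlinear dispersion}, Phys. Rev. Lett. \textbf{80} (1998), 4173--4176.

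\bibitem{HLS} T.~Y. Hou, J.~S. Lowengrub, and M.~J. Shelley, \emph{Removing the stiffness from interfacial flows with surface tension}, J. Comput. Phys. \textbf{114} (1994), 312--338.

\bibitem{JS} R.~L. Jerrard and C.~Seis, \emph{On the vortex filament conjecture for Euler flows}, Arch. Ration. Mech. Anal. \textbf{224} (2017), 135--172.

\bibitem{JNTX} Q.~Jiu, D.~Niu, E.~S. Titi, and Z.~Xin, \emph{Axisymmetric Euler-$\alpha$ equations without swirl: existence, uniqueness, and Radon measure valued solutions}, arXiv:0907.2348.

\bibitem{Le} A.~Leonard, \emph{Computing three-dimensional incompressible flows with vortex elements}, Annu. Rev. Fluid Mech. \textbf{17} (1985), 523--559.

\bibitem{MB} A.~J. Majda and A.~L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{MW} J.~E. Marsden and A.~Weinstein, \emph{Coadjoint orbits, vortices, and Clebsch variables for incompressible fluids}, Phys. D \textbf{7} (1983), 305--323.

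\bibitem{OS} M.~Oliver and S.~Shkoller, \emph{The vortex blob method as a second-grade non-Newtonian fluid}, Comm. Partial Differential Equations \textbf{26} (2001), 295--314.

\bibitem{R} L.~Rosenhead, \emph{The spread of vorticity in the wake behind a cylinder}, Proc. Roy. Soc. London Ser. A \textbf{127} (1930), 590--612.

\bibitem{Sa} P.~G. Saffman, \emph{Vortex Dynamics}, Cambridge University Press, 1992.

\bibitem{SSB} P.-L. Sulem, C.~Sulem, and C.~Bardos, \emph{On the continuous limit for a system of classical spins}, Comm. Math. Phys. \textbf{107} (1986), 431--454.

\bibitem{T} M.~E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, Springer, 1996.

\bibitem{Y} V.~I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. \textbf{3} (1963), 1032--1066.

\end{thebibliography}

\end{document}
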